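\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts, amsthm, amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{{\bf First-order superintegrable systems with spin in
three-dimensional Euclidean space:\\ a short proof of the classification}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the Winternitz--Yurdu\c{s}en classification of
spherically symmetric spin-orbital Hamiltonians with additional first-order
integrals of motion. We encode each $O(3)$ multiplet of integrals by two
polynomials in two commuting variables. Commutativity with the Hamiltonian then
gives two identities, the same for all multiplets, which are solved by comparing
coefficients. The proof covers tensors of every rank and yields a basis of the
first-order integrals for each system.
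\end{abstract}

\section{Introduction}\label{intro}
The aim of this article is to derive, by a calculation that can be checked by
hand, the list of first-order superintegrable spherically symmetric interactions
between a particle of spin $\frac12$ and one of spin $0$. The Hamiltonian is
\begin{equation}
H=-\frac12\Delta+V_0(r)+V_1(r)\,(\vec\sigma,\vec L)\,,\label{ham}
\end{equation}
and it acts on two-component spinors in $E_3$. Here $\sigma_i$ are the Pauli
matrices and
\begin{equation}
r=|\vec x|\,,\qquad \vec n=\frac{\vec x}{r}\,,\qquad \vec p=-i\vec\nabla\,,\qquad
\vec L=\vec x\wedge\vec p\,,\qquad \vec J=\vec L+\frac12\vec\sigma\,.
\end{equation}
We have put $\hbar=1$. To restore it, multiply each $V_0$ below by $\hbar^2$ and
each $V_1$ by $\hbar$.

The potentials are real and smooth on an open interval $I\subseteq(0,\infty)$.
A \emph{first-order integral} is a $2\times2$ matrix differential operator of
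order at most one that commutes with $H$ and has smooth complex coefficients in
the region $r\in I$. The linear combinations of $1$, $(\vec\sigma,\vec L)$ and
$J_i$ are integrals for all potentials and will be called \emph{trivial}. As in
\cite{WY}, the system is \emph{first-order superintegrable} if it has a
nontrivial first-order integral.

The classification of spinless superintegrable systems in $E_3$ goes back to
\cite{Makarov}. Winternitz and Yurdu\c{s}en took up the problem with a
spin-orbital term, first in $E_2$ \cite{WY2} and then in $E_3$ \cite{WY}, where
they found four first-order superintegrable systems of the form (\ref{ham}).
They treat six kinds of $O(3)$ multiplets, of ranks $0$, $1$ and $2$. Each kind
has its own determining equations, and forty unknown radial functions occur in
all. The same method has since been applied to second-order integrals
\cite{DWY,YTW} and to two particles of spin $\frac12$ \cite{TY,TTY,TY2}.
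Nikitin \cite{Nikitin} classified the rotationally invariant systems with a
dipole interaction in place of the spin-orbital one.

Two ideas are retained from \cite{WY}, namely the gauge transformation and the
decomposition into multiplets, but none of its results is assumed. We also use
Dirac's operator $K=(\vec\sigma,\vec L)+1$ \cite{Dirac} and the classical fact
that it anticommutes with $(\vec\sigma,\vec n)$, which serves in \cite{Nikitin}
to separate variables. The step that we have not seen elsewhere is to generate
all multiplets from spherical harmonics by commutation and anticommutation with
$K$. These two operations commute, so the problem becomes one about ordinary
polynomials. The ranks above $2$, which are not examined in \cite{WY}, need no
separate calculation.

In Section \ref{gauge} we write $H$ in terms of $K$ and dispose of the gauge
induced systems. The determining equations are obtained in Section \ref{det},
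and the polynomial description of multiplets in Section \ref{mult}. The
equations are solved in Section \ref{sol}. Section \ref{results} gives the
integrals in Cartesian form, and the classification is stated as Theorem
\ref{main} in Section \ref{concl}.

\section{Radial form of the Hamiltonian and gauge induced systems}\label{gauge}
\subsection{Derivation}
Let us put
\begin{equation}
K=(\vec\sigma,\vec L)+1\,,\qquad N=(\vec\sigma,\vec n)\,,\qquad
D=\partial_r+\frac1r\,.
\end{equation}
The operators $K$ and $N$ are \emph{angular}, i.e. they are matrix differential
operators on the unit sphere. They commute with $D$ and $\vec J$. The product
rule for Pauli matrices, with $\vec L\wedge\vec L=i\vec L$ and
$\vec L\wedge\vec n+\vec n\wedge\vec L=2i\vec n$, gives the familiar identities
\begin{equation}
N^2=1\,,\quad KN=-NK\,,\quad \vec L^{\,2}=K^2-K\,,\quad
(\vec\sigma,\vec p)=-iN\Big(D-\frac Kr\Big)\,.\label{ids}
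\end{equation}
Since $\Delta=D^2-\vec L^{\,2}/r^2$, we have
\begin{equation}
2H=-D^2+M\,,\qquad M=\frac{K^2-wK}{r^2}+u\,,\label{radial}
\end{equation}
where
\begin{equation}
w=1-2r^2V_1\,,\qquad u=2(V_0-V_1)\,.\label{wu}
\end{equation}
The matrix $N$ is unitary, and by (\ref{ids}) the gauge transformation
$H\mapsto NHN$ replaces $(w,u)$ by $(-w,u)$. Up to a constant matrix factor,
$N$ is the gauge matrix of \cite{WY}. In particular, $N$ is an integral if
$w\equiv0$.

\subsection{Integrals for $w=\pm1$}\label{pm}
For $w\equiv1$ we have $V_1=0$. A matrix operator then commutes with $H$ exactly
when each of its entries $(\vec a,\vec\nabla)+b$ does. The second-order terms of
this commutator give Killing's equations $\partial_ia_k+\partial_ka_i=0$, so
$\vec a=\vec\omega\wedge\vec x+\vec c$ with $\vec\omega$, $\vec c$ constant. The
remaining terms give $\vec\nabla b=0$ and $(\vec c,\vec x)\,u'=0$. Thus the
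entries are arbitrary combinations of $1$ and $L_i$, and also of $p_i$ if $u$ is
constant.

The case $w\equiv-1$, i.e. $V_1=1/r^2$, follows by conjugation with $N$. Using
$N\vec\sigma=\vec n-i\,\vec n\wedge\vec\sigma$ we find
\begin{equation}
\vec S:=\frac12N\vec\sigma N=-\frac{\vec\sigma}{2}+\vec n\,(\vec\sigma,\vec n)\,,
\qquad
\vec\Pi:=N\vec p\,N=\vec p-\frac{\vec x\wedge\vec\sigma}{r^2}\,,\label{SPi}
\end{equation}
and $N\vec LN=\vec J-\vec S$. A basis of the first-order integrals therefore
consists of the products
\begin{align}
&\{1,\ J_i-S_i,\ \Pi_i\}\cdot\{1,\ S_k\}&&\text{if $u$ is constant,}\label{b28}\\
&\{1,\ J_i-S_i\}\cdot\{1,\ S_k\}&&\text{otherwise.}\label{b16}
\end{align}

\section{Determining equations in operator form}\label{det}
Every first-order operator can be written uniquely as
\begin{equation}
X=2\mathcal A D+\mathcal B\,,\label{X}
\end{equation}
where, for each $r$, the operators $\mathcal A$ and $\mathcal B$ are angular, of
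orders $0$ and at most $1$, respectively. With a prime denoting the derivative
in $r$, equation (\ref{radial}) gives
\[
[2H,X]=-4\mathcal A'D^2+2\big([M,\mathcal A]-\mathcal B'-\mathcal A''\big)D
+[M,\mathcal B]-\mathcal B''-2\mathcal AM'\,.
\]
The coefficients of $D^2$ and $D$ vanish if and only if $\mathcal A'=0$ and
$\mathcal B'=[M,\mathcal A]$, and then $\mathcal B''=[M',\mathcal A]$. Hence $X$
is an integral if and only if
\begin{equation}
\mathcal A'=0\,,\qquad \mathcal B'=[M,\mathcal A]\,,\qquad
[M,\mathcal B]=\{M',\mathcal A\}\,,\label{opdet}
\end{equation}
with $\{\,,\}$ the anticommutator. These are the intertwining relations of the
factorization method \cite{IH}, with operator coefficients.

We now introduce two commuting operations on angular operators,
\begin{equation}
\hat s\,T=KT+TK\,,\qquad \hat d\,T=KT-TK\,.
\end{equation}
They satisfy $[K^2,T]=\hat s\hat d\,T$ and
$\{K^2,T\}=\frac12(\hat s^2+\hat d^{\,2})T$. The last two equations in
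(\ref{opdet}) thus read
\begin{align}
r^2\mathcal B'&=\hat d(\hat s-w)\mathcal A\,,\label{op1}\\
r\,\hat d(\hat s-w)\mathcal B&=
-\big(\hat s^2+\hat d^{\,2}+(rw'-2w)\hat s-2r^3u'\big)\mathcal A\,.\label{op2}
\end{align}

\section{Description of $O(3)$ multiplets by polynomials}\label{mult}
The group $O(3)$ acts on operators by conjugation. Rotations are generated by
$\vec J$, and the inversion sends a spinor $\Psi(\vec x)$ to $\Psi(-\vec x)$.
Let $\mathcal H_j$ be the space of spherical harmonics of degree $j$, regarded as
multiplication operators. A \emph{multiplet of rank $j$} is a linear map
$Y\mapsto T[Y]$ from $\mathcal H_j$ to operators that commutes with rotations.
It is a \emph{tensor} if its parity is $(-1)^j$ and a \emph{pseudotensor} if its
parity is $(-1)^{j+1}$. Thus scalars and vectors count as tensors, pseudoscalars
and axial vectors as pseudotensors.

By the Peter--Weyl theorem, the finite-dimensional irreducible subspaces of a
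continuous representation of a compact group in a Fr\'echet space have a dense
span \cite[Chapter III]{BtD}. We apply this to the space of first-order
integrals, with the $C^\infty$ topology on coefficients. The tensor and
pseudotensor integrals will be seen to span a space of finite dimension. That
space is closed, so it contains every first-order integral.

\subsection{Angular tensors}
Let $\Lambda_j$ be the union of the following $2j+1$ lines in the $(s,d)$ plane:
\begin{equation}
d=j,\ j-2,\ \ldots,\ -j\,;\qquad s=j-1,\ j-3,\ \ldots,\ 1-j\,.\label{lines}
\end{equation}
For $j=0$ there is only the line $d=0$.

\begin{lemma}\label{L1}
If $R$ is a polynomial and $R(\hat s,\hat d)Y=0$ for all $Y\in\mathcal H_j$, then
$R$ vanishes on $\Lambda_j$.
\end{lemma}

\begin{proof}
The spinors $\psi_m=(n_1+in_2)^m\binom10$, $m\ge0$, have highest weight for both
$\vec L$ and $\vec\sigma$. Hence $K\psi_m=(m+1)\psi_m$ and
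$KN\psi_m=-(m+1)N\psi_m$. For an integer $q$ with $|q|\le j$, take the harmonic
$Y=Y_{jq}=y(z)e^{iq\varphi}$, where $z=n_3$ and $y$ is an associated Legendre
function, of parity $(-1)^{j-q}$. Since $K$ is symmetric on the sphere, for
$m\ge|q|$ we have
\begin{align*}
\langle\psi_{m+q},(R(\hat s,\hat d)Y)\psi_m\rangle
&=2\pi R(2m+q+2,\,q)\int_{-1}^1(1-z^2)^{m+q/2}\,y\,dz\,,\\
\langle\psi_{m+q},(R(\hat s,\hat d)Y)N\psi_m\rangle
&=2\pi R(q,\,2m+q+2)\int_{-1}^1(1-z^2)^{m+q/2}\,zy\,dz\,.
\end{align*}
Put $f=y$ if $j-q$ is even and $f=zy$ if it is odd. Then $f$ is even, analytic
and not identically zero, so it has a fixed sign, say positive, for
$0<|z|\le2\delta$ with some $\delta<\frac12$. There are constants $c,C>0$ with
\[
\int_{-1}^1(1-z^2)^\mu f\,dz\ \ge\ c\,(1-\delta^2)^\mu-C\,(1-4\delta^2)^\mu\,,
\]
which is positive for large $\mu$. So $R$ has infinitely many zeros on the line
$d=q$ if $j-q$ is even, and on the line $s=q$ if $j-q$ is odd.
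\end{proof}

\begin{lemma}\label{L2}
Every angular tensor of rank $j$ and order at most $1$ has the form
$P(\hat s,\hat d)Y$ with
\[
P\in\mathcal P=\mathrm{span}\{1,\ d,\ d^2,\ s,\ sd,\ sd^2\}\,.
\]
For order $0$ one can take $P=a_0+a_1d$. Elements of $\mathcal P$ that agree on
$\Lambda_j$ give the same tensor.
\end{lemma}

\begin{proof}
Both $Y$ and $\hat dY$ have order $0$. Each of $\hat s$, $\hat d$ and
$\hat s\hat d=[\vec L^{\,2}+K,\,\cdot\,]$ raises the order by at most one. So
every $P\in\mathcal P$ gives a tensor of order at most $1$.

The elements of $\mathcal P$ that vanish on $\Lambda_j$ are the multiples of $d$
for $j=0$, the multiples of $s(d^2-1)$ for $j=1$, and only $0$ for $j\ge2$. The
restrictions to $\Lambda_j$ thus form a space of dimension $2$, $5$ and $6$,
respectively. By Lemma \ref{L1} we get at least that many independent tensors.
Right multiplication by $N$ is a bijection between tensors and pseudotensors, so
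together we have at least $4$, $10$ and $12$ independent multiplets.

The upper bound is the usual count of Frobenius reciprocity. Rotations act
transitively on the sphere, so a multiplet is determined by the coefficients of
the operators $T[Y_{jq}]$ at the north pole. There $T[Y_{jq}]$ is a combination
of those among the twelve products
\[
\{1,\ \sigma_3,\ \sigma_1\pm i\sigma_2\}\cdot
\{1,\ \partial_{n_1}\pm i\partial_{n_2}\}
\]
that have weight $q$ under rotations about the third axis. The weights of the
factors are $\{0,0,\pm1\}$ and $\{0,\pm1\}$. Hence there are four products of
weight $0$, three of each weight $\pm1$ and one of each weight $\pm2$. Summing
over $|q|\le j$ gives at most $4$, $10$ and $12$ independent multiplets.

The two bounds coincide. Therefore $\mathcal P$ gives all tensors, and $P$ gives
zero exactly when it vanishes on $\Lambda_j$. For order $0$ we repeat the count
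with the polynomials $1$, $d$ and the weights $0,0,\pm1$. Both bounds then equal
$2$ for $j=0$ and $4$ for $j\ge1$.
\end{proof}

Since $N$ anticommutes with $K$, we have $\hat s(TN)=(\hat dT)N$ and
$\hat d(TN)=(\hat sT)N$. Both lemmas therefore hold for pseudotensors, with $Y$
replaced by $YN$ and with $s$ and $d$ interchanged.

\subsection{The equations for a multiplet of integrals}
Consider a tensor or pseudotensor of integrals (\ref{X}), of rank $j$. By Lemma
\ref{L2}, $\mathcal A$ and $\mathcal B$ are obtained by applying polynomials
$A(\hat s,\hat d)$ and $B(\hat s,\hat d)$ to $Y$, or to $YN$. We choose them in a
fixed complement of the polynomials that give zero. Then $A$ is independent of
$r$ and the coefficients of $B$ are smooth in $r$. The two cases are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
 & Tensors & Pseudotensors\\ \hline
$A$ & $a_0+a_1d$ & $a_0+a_1s$\\
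$B$ & $\deg_sB\le1$, \ $\deg_dB\le2$ & $\deg_dB\le1$, \ $\deg_sB\le2$\\
Lines & $d=j,\,j-2,\ldots,-j$ & $s=j,\,j-2,\ldots,-j$\\
 & $s=j-1,\,j-3,\ldots,1-j$ & $d=j-1,\,j-3,\ldots,1-j$
\end{tabular}
\end{center}
Let $\Lambda$ be the union of the lines in the relevant column. The multiplet
depends only on the values of $A$ and $B$ on $\Lambda$. By Lemma \ref{L1},
equations (\ref{op1}) and (\ref{op2}) imply that on $\Lambda$
\begin{align}
r^2B'&=d\,(s-w)\,A\,,\label{E1}\\
r\,d\,(s-w)\,B&=-\big(s^2+d^2+(rw'-2w)\,s-2r^3u'\big)A\,.\label{E2}
\end{align}

\section{Solution of the determining equations}\label{sol}
In view of Section \ref{pm}, we assume throughout this section that
$w\not\equiv1$ and $w\not\equiv-1$.

\subsection{The equations on one line}
Take a line of $\Lambda$ on which $A$ is not identically zero, and let $t$ be
whichever of $s$, $d$ varies along it. Put
\[
\kappa=q\quad\text{for a line }d=q\,,\qquad
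\kappa=q-w\quad\text{for a line }s=q\,.
\]
On the line, $d(s-w)$ is $\kappa$ times a monic linear polynomial in $t$. If the
leading term of $A$ is $at^e$, that of the right-hand side of (\ref{E2}) is
$-at^{e+2}$. Hence $\kappa$ is nowhere zero and $B$ has leading term
$-at^{e+1}/(r\kappa)$. The leading terms of (\ref{E1}) now give
$-r^2\big(1/(r\kappa)\big)'=\kappa$, that is
\begin{equation}
r\kappa'=\kappa^3-\kappa\,,\qquad\text{or equivalently}\qquad
\kappa^{-2}=1+\beta r^2\label{kappa}
\end{equation}
with a real constant $\beta$. In particular, \emph{if the line is $d=q$, then
$q=\pm1$}.

\subsection{Multiplets with $\mathcal A\ne0$}\label{nonzero}
{\bf Tensors.} The polynomial $A=a_0+a_1d$ is not zero on $\Lambda$, so it is a
nonzero constant on a line $d=q$ with $q=j$ or $q=-j$. Hence $j=1$. We normalize
this constant to $1$. The coefficients of $s^2$ and $s$ in (\ref{E2}) give
\[
B=-\frac qr\,(s+rw'-w)
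\]
on that line, and (\ref{E1}) becomes $rw''=w'$. Thus $w=c_0+c_1r^2$. But $A$ is
not identically zero on the line $s=0$ either, so $w^2(1+\beta r^2)=1$ by
(\ref{kappa}). This identity between polynomials in $r$ forces $w\equiv\pm1$,
which is excluded.

\medskip\noindent
{\bf Pseudotensors with $j\ge1$.} The polynomial $A=a_0+a_1s$ is not identically
zero on the line $d=j-1$. Hence $j=2$. Moreover $A$ is nonzero on at least two of
the lines $s=-2,0,2$, say on $s=q_1$ and $s=q_2$. The functions $\kappa_i=q_i-w$
have the same derivative, so $\kappa_1^3-\kappa_1=\kappa_2^3-\kappa_2$ by
(\ref{kappa}). After division by $\kappa_1-\kappa_2=q_1-q_2$ this reads
\[
3\,(q_1+q_2-2w)^2+(q_1-q_2)^2=4\,.
\]
Therefore $|q_1-q_2|=2$ and $w\equiv\frac12(q_1+q_2)=\pm1$, which is excluded.

\medskip\noindent
{\bf Pseudoscalars.} Here $\Lambda$ is the line $s=0$ and we may take $A=1$.
Equation (\ref{E2}) is $r\,w\,d\,B=d^2-2r^3u'$. Together with (\ref{kappa}) it
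gives
\begin{equation}
u'=0\,,\qquad B=\frac{d}{rw}\,,\qquad
w=-\frac{\alpha}{\sqrt{1+\beta r^2}}\,,\qquad \alpha^2=1\,,\quad\beta\ne0\,.
\label{four}
\end{equation}
Conversely, (\ref{four}) solves (\ref{E1}) and (\ref{E2}) for $s=0$. Since
$\hat sN=0$, the operator equations (\ref{op1}) and (\ref{op2}) then hold as
well. As $\hat dN=-2NK$, the integral is $X=2Q$, where
\begin{equation}
Q=N\Big(D-\frac{K}{rw}\Big)\,.\label{Q}
\end{equation}

\subsection{Multiplets with $\mathcal A=0$}\label{zero}
Now $B$ is independent of $r$, and $d(s-w)B=0$ on $\Lambda$ for all $r$. So $B$
vanishes on every line of $\Lambda$, with two possible exceptions: the line
$d=0$ and, if $w$ is constant, the line $s=w$. By our assumption the lines
$s=\pm1$ are never exceptional.

\medskip\noindent
{\bf Rank $j\ge2$.} For a tensor, $B$ vanishes on two lines $s=\mathrm{const}$.
Indeed, for $j=2$ these are $s=\pm1$, and for $j\ge3$ there are at least three
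such lines in $\Lambda$. Since $\deg_sB\le1$, we get $B=0$. For a pseudotensor,
$B$ vanishes on $d=\pm(j-1)$ and $\deg_dB\le1$, so again $B=0$.

\medskip\noindent
{\bf Axial vectors.} The lines are $s=\pm1$ and $d=0$. We have
$B=(s^2-1)(b_0+b_1d)$, which equals $b_0(s^2-1)$ on $\Lambda$. Up to a factor
there is thus at most one such multiplet, and $\vec J$ is one.

\medskip\noindent
{\bf Vectors.} In the same way $B=b_0(d^2-1)$ on $\Lambda$. If $b_0\ne0$, the
line $s=0$ must be exceptional, so $w\equiv0$. Up to a factor there is at most
one such multiplet, and for $w\equiv0$ the product $N\vec J$ is one.

\medskip\noindent
{\bf Scalars.} On the line $d=0$ we have $B=b_0+b_1s$. This gives $1$ and $K$.

\medskip\noindent
{\bf Pseudoscalars.} On the line $s=0$ we have $B=b_0+b_1d$, which must vanish
unless $w\equiv0$. For $w\equiv0$ this gives $N$ and $NK$, and both are
integrals.

\section{Discussion of the integrals}\label{results}
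It remains to identify the nontrivial integrals of Section \ref{sol} with the
Cartesian expressions in \cite{WY}. We use (\ref{ids}) and
$(\vec x,\vec p)-i=-irD$.

For $w\equiv0$, i.e. $V_1=1/(2r^2)$, we obtain
\begin{align}
X_P^1&=\frac{(\vec\sigma,\vec x)}{r}=N\,,\label{XP1}\\
X_P^2&=-r\,(\vec\sigma,\vec p)
+\frac{(\vec\sigma,\vec x)}{r}\big((\vec x,\vec p)-i\big)=-iNK\,,\label{XP2}\\
\vec X_V&=\frac{\vec x}{2r}+\frac{(\vec\sigma,\vec x)}{r}\,\vec L
-\frac{i}{2r}\,\vec x\wedge\vec\sigma=N\vec J\,.\label{XV}
\end{align}
The factorization (\ref{XP2}) was noted in \cite{DWY}.

For the system (\ref{four}) put $\rho=\sqrt{1+\beta r^2}$. Then
$-1/w=\alpha\rho$ and $r^2/(\rho-\alpha)=(\rho+\alpha)/\beta$, so that
\begin{align}
X_P&=-\frac{\rho}{\beta}\,(\vec\sigma,\vec p)
+\frac{(\vec\sigma,\vec x)}{\rho-\alpha}\big((\vec x,\vec p)-i\big)\nonumber\\
&=\frac{i\rho}{\beta}N\Big(D-\frac Kr\Big)-\frac{i(\rho+\alpha)}{\beta}ND
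=-\frac{i\alpha}{\beta}\,Q\,.\label{XP}
\end{align}
This system is defined for all $r>0$ if $\beta>0$, and for $r<|\beta|^{-1/2}$ if
$\beta<0$.

\section{Conclusions}\label{concl}
We can now state Theorem 1 of \cite{WY}, supplemented by a basis of the
integrals in each case.

\begin{theorem}\label{main}
Let $V_1\not\equiv0$. The Hamiltonian (\ref{ham}) is first-order superintegrable
if and only if, up to an additive constant in $V_0$, it belongs to the following
list.
\begin{enumerate}
\item $V_0=V_1=\dfrac1{r^2}$.

This system is a gauge transform of free motion. The integrals $\vec J$, $\vec S$,
$\vec\Pi$, see (\ref{SPi}), span the Lie algebra
$\{\vec J-\vec S,\,\vec\Pi\}\oplus\{\vec S\}\simeq e(3)\oplus o(3)$. The $28$
operators (\ref{b28}) are a basis of the first-order integrals.

\item $V_0(r)$ arbitrary, $V_1=\dfrac1{r^2}$.

This system is a gauge transform of the scalar one with potential $V_0-1/r^2$.
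The integrals $\vec J$, $\vec S$ span
$\{\vec J-\vec S\}\oplus\{\vec S\}\simeq o(3)\oplus o(3)$. Outside case 1, the
$16$ operators (\ref{b16}) are a basis.

\item $V_0(r)$ arbitrary, $V_1=\dfrac1{2r^2}$.

A basis is formed by $1$, $(\vec\sigma,\vec L)$, $J_i$, the pseudoscalars
(\ref{XP1}), (\ref{XP2}) and the components of the vector (\ref{XV}).

\item $V_0=V_1=\dfrac1{2r^2}\Big(1+\dfrac{\alpha}{\sqrt{1+\beta r^2}}\Big)$,
where $\alpha^2=1$, $\beta\ne0$ and $1+\beta r^2>0$ on $I$.

A basis is formed by $1$, $(\vec\sigma,\vec L)$, $J_i$ and the pseudoscalar
(\ref{XP}).
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{wu}) the hypothesis means $w\not\equiv1$. For $w\equiv-1$, Section
\ref{pm} gives cases 1 and 2. The commutation relations of $\vec J-\vec S$,
$\vec\Pi$, $\vec S$ are those of their conjugates $\vec L$, $\vec p$,
$\frac12\vec\sigma$, and this identifies the two Lie algebras.

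For any other $w$, Section \ref{sol} shows that the tensor and pseudotensor
integrals span the space of trivial integrals, enlarged by $N$, $NK$, $NJ_i$ if
$w\equiv0$, and by $Q$ if $u$ and $w$ are as in (\ref{four}). This span has
finite dimension, so by Section \ref{mult} it contains all first-order
integrals. By (\ref{wu}) and Section \ref{results}, the two enlargements are
cases 3 and 4.
\end{proof}

Lemma \ref{L1} holds for polynomials of any degree. It would be interesting to
extend Lemma \ref{L2} to angular operators of order two, and to see whether the
second-order classification of \cite{DWY,YTW} can be shortened in the same way.

\end{document}
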